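\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cBp}{{\widehat{\cB}^+}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\dC}{{\mathbb{C}}}
\newcommand{\dN}{{\mathbb{N}}}
\newcommand{\dZ}{{\mathbb{Z}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\mn}{\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
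\newcommand{\epf}{\hfill$\Box$\mn}

\title[Weight Vectors and Mackey Analysis]{Weight Vectors and the Mackey Analysis of Group Graded $*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Well-behaved representations of a group graded $*$-algebra $\cA=\oplus_{g\in G}\cA_g$ with commutative $\cA_e$ are considered. A short proof is given of the theorem of Savchuk and Schm\"udgen that induction identifies the well-behaved representations associated with the orbit of a character with the representations of the stabilizer subalgebra lying over this character, and that it preserves commutants. The proof rests on one algebraic lemma about weight vectors. Their decomposition of well-behaved representations into cyclic ones is also obtained by a short argument, which uses vectors of compact spectral support.
\end{abstract}

\maketitle

\section{Introduction}
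Mackey's analysis \cite{mackey} describes representations of a group in terms of orbits and stabilizers in the dual of a normal subgroup. It was carried over to $C^*$-algebras by M.~Rieffel \cite{rief} and to $*$-algebraic bundles by J.M.G.~Fell, see \cite{fd}. A version for unbounded operators is due to Yu.~Savchuk and K.~Schm\"udgen \cite{ss}. It concerns $G$-graded $*$-algebras $\cA=\oplus_{g\in G}\cA_g$ whose subalgebra $\cB=\cA_e$ is commutative. Its central result is Theorem 5 of \cite{ss}: the well-behaved representations associated with the orbit of a character $\chi$ of $\cB$ are classified by the representations of $\cA_H=\oplus_{h\in H}\cA_h$ on which $\cB$ acts by $\chi$, where $H$ is the stabilizer of $\chi$. Applications to quantum algebras can be found in \cite{ds}.

The proof in \cite{ss} has several layers. It needs an Imprimitivity Theorem, a long construction of the spectral measure of a representation induced from a cyclic well-behaved one, a projective representation of $H$ to obtain positivity, and norm estimates to lift the commutant. R.~Meyer \cite{meyer} later placed the theory in the framework of $C^*$-hulls. Under suitable hypotheses he obtains a twisted groupoid $C^*$-algebra as the hull of $\cA$ (\cite{meyer}, Theorem 11.8), by means of an induction theorem for representations on Hilbert modules.

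The purpose of this paper is to prove the theorem directly (Theorem \ref{thm_orbit}). We form the induced module before knowing that its Hermitian form is positive, and we show that it is an orthogonal sum of joint eigenspaces of $\cB$, each an isometric copy of the inducing Hilbert space. Positivity, the spectral measure and the inverse of the induction map can all be read off from this decomposition. The commutant is lifted one unitary at a time, which requires no estimates. The Weyl algebra shows the mechanism.

\begin{exam}
Let $\cA=\dC\langle a,a^*\,|\,aa^*-a^*a=1\rangle$, graded by $\deg a=1$, and put $N=a^*a$. Let $V$ be an $\cA$-module with a Hermitian form for which $a^*$ is adjoint to $a$. For $k\in\dN$ the element $u=(k!)^{-1/2}a^{*k}$ satisfies $u^*u=1$ on $\ker N$ and $uu^*=1$ on $\ker(N-k)$, and it maps the first space isometrically onto the second. Hence a form that is positive on $\ker N$ is positive on the sum of all these eigenspaces. \hfill$\circ$
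\end{exam}

We also give a short proof of the result which the authors of \cite{ss} regard as probably their deepest: a well-behaved representation with metrizable graph topology is a direct sum of cyclic well-behaved representations (Theorem \ref{thm_cyclic}). Their argument goes through polar decompositions, the bicommutant, a theorem of R.T.~Powers and the induction result mentioned above. Ours uses vectors of compact spectral support and the Stone--Weierstrass theorem.

Several ingredients have predecessors. Passing from a weight module to a single weight space is a classical algebraic technique, see \cite{dfo}, Theorem 18, \cite{mpt}, Proposition 7.2, and \cite{hart}, Section 2.4. An analogue of the Shapovalov form is used for such modules in \cite{mpt}. The partial action and Lemma \ref{lemma_action} are essentially from Section 6 of \cite{ss}. The device of writing a weight vector as $uu^*x$ occurs in \cite{ss} as well, where it shows that a system of imprimitivity is non-degenerate. Cores of bounded vectors are a main tool in \cite{meyer}. No result of these papers is used in our proofs. We also do not need the local compactness of the character space or the compatibility condition on characters assumed in \cite{ss}; the latter is automatic, as noted in \cite{ds}.

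Section \ref{sect_action} contains the algebraic part of the argument, and Section \ref{sect_well} recalls well-behaved representations. The two theorems are proved in Sections \ref{sect_orbit} and \ref{sect_cyclic}, independently of each other. The Appendix is needed only for Theorem \ref{thm_cyclic}, and only if non-regular spectral measures are admitted.

It remains to fix terminology, for which our reference is \cite{s1}. Throughout, $G$ is a discrete group with unit $e$ and $\cA=\oplus_{g\in G}\cA_g$ is a complex unital $*$-algebra with $\cA_g\cA_k\subseteq\cA_{gk}$ and $\cA_g^*=\cA_{g^{-1}}$, such that $\cB:=\cA_e$ is commutative. Elements of the spaces $\cA_g$ are called \textit{homogeneous}.

A \textit{representation} $\pi$ of a unital $*$-algebra is a unital module structure on a dense subspace $\cD(\pi)$ of a Hilbert space $\cH_\pi$ such that $\langle\pi(a)\varphi,\eta\rangle=\langle\varphi,\pi(a^*)\eta\rangle$. The seminorms $\norm{\pi(a)\,\cdot\,}$ define the \textit{graph topology}. A \textit{core} is a dense subspace for this topology, and $\pi$ is \textit{closed} if $\cD(\pi)$ is complete. Completing $\cD(\pi)$ gives the \textit{closure} of $\pi$, whose domain is $\cap_a\cD(\overline{\pi(a)})$ (\cite{s1}, Proposition 2.2.12). A \textit{unitary equivalence} is an isometric module isomorphism of the domains. For closed representations it is enough to give it between invariant cores.

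We call $\pi$ \textit{cyclic} if some $\pi(\cA)\xi$ is a core. A closed representation is the \textit{direct sum} of subrepresentations if their domains are mutually orthogonal and span a core. The \textit{commutant} $\pi(\cA)'$ is the set of bounded operators that leave $\cD(\pi)$ invariant and commute there with $\pi(\cA)$. If it contains no orthogonal projections except $0$ and $I$, then $\pi$ is \textit{irreducible}.

For homogeneous $a$ we have $a^*a\in\cB$ and $\norm{\pi(a)\varphi}^2\leq\norm{\pi(a^*a)\varphi}\norm{\varphi}$. So a representation $\pi$ of $\cA$ and its restriction $\Res_\cB\pi$ have the same graph topology. If $\pi$ is closed, it follows that
\begin{gather}\label{eq_domain}
\cD(\pi)=\bigcap_{b\in\cB}\cD(\overline{\pi(b)}).
\end{gather}

\section{The partial action and weight vectors}\label{sect_action}
Let $\cBp$ be the set of unital $*$-homomorphisms $\chi:\cB\to\dC$ with $\chi(a^*a)\geq0$ for all homogeneous $a$. Equivalently, $\chi$ is nonnegative on all sums of Hermitian squares of $\cA$ that lie in $\cB$. We give $\cBp$ the weakest topology making the functions $f_b(\chi):=\chi(b)$, $b\in\cB$, continuous.

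\begin{defn}
For $g\in G$ let $\cD_g$ be the set of $\chi\in\cBp$ such that $\chi(c^*c)\neq0$ for some $c\in\cA_g$. For such $\chi$ and $c$ we say that $\chi^g$ is \textit{defined} and put
$$
\chi^g(b):=\chi(c^*bc)/\chi(c^*c),\quad b\in\cB.
$$
The \textit{orbit} $\Orb\chi$ is the set of all $\chi^g$ that are defined, and the \textit{stabilizer} is $\St\chi:=\set{g:\chi\in\cD_g,\ \chi^g=\chi}$.
\end{defn}

\begin{lemma}\label{lemma_action}
Let $\chi\in\cBp$ and $g,k\in G$.
\begin{enumerate}
\item[$(i)$] If $a\in\cA_g$ and $\chi(a^*a)=0$, then $\chi(a^*ba)=0$ for all $b\in\cB$.
\item[$(ii)$] If $\chi^g$ is defined, it is independent of $c$ and lies in $\cBp$. Moreover, $\chi^g(cc^*)=\chi(c^*c)$ and $(\chi^g)^{g^{-1}}=\chi$. If $(\chi^g)^k$ is defined, so is $\chi^{kg}$, and the two are equal.
\item[$(iii)$] $\St\chi$ is a subgroup of $G$.
\end{enumerate}
\end{lemma}
\pf Let $a,c\in\cA_g$ and $b,b'\in\cB$. Since $ca^*\in\cB$ commutes with $b$,
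$$
\chi(c^*bc)\,\chi(a^*b'a)=\chi(c^*c)\,\chi(a^*bb'a).
$$
Taking $c=a$ and $b'=b$ gives $(i)$. Taking $b'=1$ shows that $\chi^g$ is independent of $c$, and taking $a=c$ shows that it is multiplicative. For $d\in\cA_k$ we have
$$
\chi^g(d^*bd)=\chi((dc)^*b\,dc)/\chi(c^*c).
$$
This yields $\chi^g\in\cBp$ and the rule $(\chi^g)^k=\chi^{kg}$. With $d=c^*$ and $b=1$ it gives $\chi^g(cc^*)=\chi(c^*c)\neq0$, so $(\chi^g)^{g^{-1}}$ is defined and equals $\chi^e=\chi$. Finally, $(iii)$ follows from $(ii)$. \epf

Thus $\alpha_g:\chi\mapsto\chi^g$ is a bijection of the open set $\cD_g$ onto $\cD_{g^{-1}}$ with inverse $\alpha_{g^{-1}}$. It is continuous by its defining formula. Hence $\Delta^g:=\alpha_g(\Delta\cap\cD_g)$ is a Borel set whenever $\Delta\subseteq\cBp$ is.

Let $V$ be a unital left $\cA$-module with a Hermitian form which is \textit{invariant}, that is, $\langle ax,y\rangle=\langle x,a^*y\rangle$. We do not assume that the form is positive. The \textit{weight space} of $\psi\in\cBp$ is
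$$
V_\psi:=\set{x\in V: bx=\psi(b)x\ \mbox{for all}\ b\in\cB}.
$$
Being joint eigenspaces for distinct characters, the weight spaces are linearly independent. By invariance they are mutually orthogonal. The following lemma is the key to Theorem \ref{thm_orbit}.

\begin{lemma}\label{lemma_weight}
Let $\psi\in\cBp$ and $g\in G$.
\begin{enumerate}
\item[$(i)$] If $a\in\cA_g$ and $\psi(a^*a)\neq0$, then $aV_\psi\subseteq V_{\psi^g}$. If $\psi(a^*a)=0$ and the form is positive definite, then $aV_\psi=\set{0}$.
\item[$(ii)$] If $\psi^g$ is defined, there is an element $u\in\cA_g$ that maps $V_\psi$ bijectively onto $V_{\psi^g}$ and preserves the form on $V_\psi$.
\end{enumerate}
\end{lemma}
\pf $(i)$: Let $x\in V_\psi$ and $b\in\cB$. Since $aa^*$ commutes with $b$,
$$
\psi(a^*a)\,bax=baa^*ax=aa^*bax=\psi(a^*ba)\,ax.
$$
This proves the first claim. The second follows from $\langle ax,ax\rangle=\psi(a^*a)\langle x,x\rangle$.

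$(ii)$: Choose $u\in\cA_g$ with $\psi(u^*u)=1$. Then $\psi^g(uu^*)=1$ by Lemma \ref{lemma_action}. So $uV_\psi\subseteq V_{\psi^g}$ and $u^*V_{\psi^g}\subseteq V_\psi$ by $(i)$, and these two maps are inverse to each other. Finally, $\langle ux,uy\rangle=\langle u^*ux,y\rangle=\langle x,y\rangle$ for $x,y\in V_\psi$. \epf

\section{Well-behaved representations}\label{sect_well}

\begin{defn}[\cite{ss}]\label{defn_well}
A closed representation $\pi$ of $\cA$ is \textit{well-behaved} if there is a spectral measure $E$ on the Borel sets of $\cBp$ such that
\begin{enumerate}
\item[$(i)$] $\overline{\pi(b)}=\int f_b\,dE$ for all $b\in\cB$,
\item[$(ii)$] $E(\Delta^g)\pi(a)\subseteq\pi(a)E(\Delta)$ for all $g\in G$, $a\in\cA_g$ and Borel sets $\Delta$.
\end{enumerate}
It is \textit{associated with} a countable orbit $\Orb\chi$ if in addition $E(\Orb\chi)=I$.
\end{defn}

In \cite{ss} it is also required that $\Res_\cB\pi$ be integrable, which means that it is closed and $\overline{\pi(b^*)}=\pi(b)^*$ for $b\in\cB$. This follows from $(i)$ and the closedness of $\pi$.

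For $\varphi\in\cH_\pi$ put $\mu_\varphi:=\langle E(\cdot)\varphi,\varphi\rangle$. The next lemma uses only condition $(i)$.

\begin{lemma}\label{lemma_spec}
Let $\pi$ be a closed representation satisfying Definition \ref{defn_well}, $(i)$.
\begin{enumerate}
\item[$(i)$] A vector $\varphi$ lies in $\cD(\pi)$ if and only if $f_b\in L^2(\mu_\varphi)$ for all $b\in\cB$. Then $\norm{\pi(a)\varphi}^2=\int f_{a^*a}\,d\mu_\varphi$ for homogeneous $a$. In particular, each $E(\Delta)$ maps $\cD(\pi)$ into itself, continuously in the graph topology.
\item[$(ii)$] If $\Omega\subseteq\cBp$ is compact, then $E(\Omega)\cH_\pi\subseteq\cD(\pi)$, and on this subspace the graph topology is the norm topology.
\item[$(iii)$] If $\varphi\in\cD(\pi)$ and $\Delta_1\subseteq\Delta_2\subseteq\dots$ are Borel sets whose union carries $\mu_\varphi$, then $E(\Delta_n)\varphi\to\varphi$ in the graph topology.
\end{enumerate}
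\end{lemma}
\pf Assertion $(i)$ follows from (\ref{eq_domain}) and $\norm{\pi(a)\varphi}^2=\langle\pi(a^*a)\varphi,\varphi\rangle$. It implies $(ii)$ because each $f_b$ is bounded on $\Omega$, and $(iii)$ by dominated convergence. \epf

\section{Representations associated with an orbit}\label{sect_orbit}
We first recall induction. Let $H$ be a subgroup of $G$, let $p_H:\cA\to\cA_H$ be the projection along the components $\cA_g$, $g\notin H$, and let $\rho$ be a representation of $\cA_H$. The formula
\begin{gather}\label{eq_form}
\langle a\otimes v,c\otimes w\rangle:=\langle\rho(p_H(c^*a))v,w\rangle
\end{gather}
defines an invariant Hermitian form on the left $\cA$-module $\cA\otimes\cD(\rho)$. Its radical, the set of vectors orthogonal to the whole space, is a submodule. The radical contains $ad\otimes v-a\otimes\rho(d)v$ for $d\in\cA_H$, because $p_H(c^*ad)=p_H(c^*a)d$. Let $V(\rho)$ be the quotient by the radical. The map $v\mapsto[1\otimes v]$ is isometric and $\cA_H$-linear. We use it to regard $\cD(\rho)$ as a subspace of $V(\rho)$, so that $[a\otimes v]=av$.

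One calls $\rho$ \textit{inducible} if the form (\ref{eq_form}) is nonnegative. In this case the radical consists of the vectors of length zero, and $\Ind\rho$ is the closure of the representation of $\cA$ on the inner product space $V(\rho)$.

\begin{thm}[\cite{ss}, Theorem 5]\label{thm_orbit}
Let $G$ be countable, $\chi\in\cBp$ and $H=\St\chi$. Consider the closed representations $\rho$ of $\cA_H$ such that
\begin{gather}\label{eq_over}
\rho(b)=\chi(b)I\quad\mbox{for all}\ b\in\cB.
\end{gather}
\begin{enumerate}
\item[$(i)$] Every such $\rho$ is bounded and inducible.
\item[$(ii)$] Up to unitary equivalence, $\rho\mapsto\pi=\Ind\rho$ is a bijection between these representations and the well-behaved representations of $\cA$ associated with $\Orb\chi$.
\item[$(iii)$] The commutants $\pi(\cA)'$ and $\rho(\cA_H)'$ are isomorphic von Neumann algebras. In particular, $\pi$ is irreducible exactly when $\rho$ is.
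\end{enumerate}
\end{thm}
\pf \textit{Step 1: the induced module.} Let $\rho$ satisfy (\ref{eq_over}). For homogeneous $d\in\cA_H$ we have
\begin{gather}\label{eq_norm}
\norm{\rho(d)v}^2=\chi(d^*d)\norm{v}^2.
\end{gather}
So $\rho$ is bounded and, being closed, it acts on a whole Hilbert space $\cK$. Put $V=V(\rho)$. Then $\cK\subseteq V_\chi$ and $V=\sum_g\cA_g\cK$.

Let $a\in\cA_g$. If $\chi(a^*a)\neq0$, then $a\cK\subseteq V_{\chi^g}$ by Lemma \ref{lemma_weight}. If $\chi(a^*a)=0$, then $a\cK=\set{0}$. Indeed, for homogeneous $c$ either $p_H(c^*a)=0$, or $c^*a\in\cA_H$ and
$$
\norm{\rho(c^*a)v}^2=\chi(a^*cc^*a)\norm{v}^2=0
$$
by (\ref{eq_norm}) and Lemma \ref{lemma_action}, $(i)$. Thus $a\otimes v$ lies in the radical.

Consequently $\cA_g\cK$ lies in $\cK$ for $g\in H$, and for $g\notin H$ it is zero or lies in $V_{\chi^g}$ with $\chi^g\neq\chi$. Since weight spaces are independent and orthogonal, we obtain an algebraic orthogonal direct sum
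\begin{gather}\label{eq_sum}
V=\bigoplus_{\psi\in\Orb\chi}V_\psi,\qquad V_\chi=\cK.
\end{gather}
By Lemma \ref{lemma_weight}, $(ii)$ every summand is isometric to the Hilbert space $\cK$. So the form is positive definite on $V$, and $(i)$ is proved.

\mn
\textit{Step 2: $\pi=\Ind\rho$ is well-behaved and associated with $\Orb\chi$.} Let $E(\Delta)$ be the projection onto the closed span of the summands in (\ref{eq_sum}) with $\psi\in\Delta$. This is a spectral measure with $E(\Orb\chi)=I$. The closed operators $\overline{\pi(b)}$ and $\int f_b\,dE$ both have $V$ as a core, and both act on $V_\psi$ as $\psi(b)$. Hence they are equal.

Let $a\in\cA_g$ and $x\in V_\psi$. By Lemma \ref{lemma_weight}, either $ax=0$, or $\psi^g$ is defined and $ax\in V_{\psi^g}$. In the second case $\psi^g\in\Delta^g$ if and only if $\psi\in\Delta$. In both cases
$$
E(\Delta^g)\pi(a)x=\pi(a)E(\Delta)x.
$$
By linearity this holds on $V$, and by Lemma \ref{lemma_spec}, $(i)$ it extends from this core to $\cD(\pi)$.

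\mn
\textit{Step 3: surjectivity.} Let $\pi$ be any well-behaved representation associated with $\Orb\chi$, and consider the module $W=\cD(\pi)$. By Lemma \ref{lemma_spec}, $(ii)$ and Definition \ref{defn_well}, $(i)$ we have $E(\set{\psi})\cH_\pi\subseteq W_\psi$. The orbit is countable, so the projections $E(\set{\psi})$, $\psi\in\Orb\chi$, add up to $I$. As weight spaces are orthogonal, the inclusions are equalities. By Lemma \ref{lemma_spec}, $(iii)$, applied to finite sets exhausting the orbit, these spaces $W_\psi$ span a core.

Put $\cK=W_\chi$. By Lemma \ref{lemma_weight}, $(i)$ the space $\pi(\cA_g)\cK$ lies in $\cK$ for $g\in H$ and is orthogonal to $\cK$ for $g\notin H$. So $\cA_H$ acts on $\cK$ by a representation $\rho$ satisfying (\ref{eq_over}), and
$$
\langle\pi(a)v,\pi(c)w\rangle=\langle\pi(c^*a)v,w\rangle=\langle\rho(p_H(c^*a))v,w\rangle
$$
for $a,c\in\cA$ and $v,w\in\cK$. Thus $[a\otimes v]\mapsto\pi(a)v$ is an isometric module map of $V(\rho)$ into $W$. By Lemma \ref{lemma_weight}, $(ii)$ its range contains $W_\psi$ for all $\psi\in\Orb\chi$, so it is a core. Hence $\pi$ is equivalent to $\Ind\rho$.

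\mn
\textit{Step 4: injectivity and commutants.} Let $\pi=\Ind\rho$. A vector of weight $\chi$ in $\cD(\pi)$ is orthogonal to all summands of (\ref{eq_sum}) other than $\cK$, so it lies in $\cK$. Thus $\rho$ is the action of $\cA_H$ on the weight space $\cD(\pi)_\chi$. Module maps preserve weights, so an equivalence of $\Ind\rho_1$ and $\Ind\rho_2$ restricts to an equivalence of $\rho_1$ and $\rho_2$. Conversely, an equivalence $U$ of $\rho_1$ and $\rho_2$ is the restriction of the equivalence $\widetilde U$ given by $[a\otimes v]\mapsto[a\otimes Uv]$. This completes the proof of $(ii)$.

In the same way, restriction to $\cK$ is an algebra homomorphism $r:\pi(\cA)'\to\rho(\cA_H)'$. It is injective because $\pi(\cA)\cK$ spans a dense subspace. It is surjective because the von Neumann algebra $\rho(\cA_H)'$ is spanned by its unitaries $U$, and $r(\widetilde U)=U$. Therefore the unitaries $\widetilde U$ span $\pi(\cA)'$. Since $\widetilde U^*=\widetilde{U^*}$, it follows that $\pi(\cA)'$ is a $*$-algebra and $r$ is a $*$-isomorphism. Finally, $\pi(\cA)'$ is weakly closed: by (\ref{eq_domain}) it consists of those $T$ for which $T\oplus T$ leaves the graph of every $\overline{\pi(a)}$ invariant. As $r$ matches the projections of the two commutants, $(iii)$ follows. \epf

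\noindent\textbf{Remark.} Countability matters only in Step 3. For an arbitrary group $G$ the same proof classifies the well-behaved representations with $\sum_{\psi\in\Orb\chi}E(\set{\psi})=I$.

\section{Decomposition into cyclic representations}\label{sect_cyclic}
A spectral measure $E$ is \textit{regular} if every $\mu_\varphi$ is inner regular with respect to compact sets. On locally compact spaces this is customarily part of the definition (\cite{rud}, 12.17). It is automatic when $\cB$ is countably generated, since $\cBp$ is then a Polish space.

\begin{thm}\label{thm_cyclic}
Let $\pi$ be a well-behaved representation of $\cA$. Suppose that its spectral measure $E$ is regular or that its graph topology is metrizable. Then $\pi$ is a direct sum of cyclic well-behaved representations.
\end{thm}
\pf By Proposition \ref{prop_regular} in the Appendix we may assume that $E$ is regular. For $a\in\cA_g$, Definition \ref{defn_well}, $(ii)$ with $\Delta=\cBp$ gives $E(\cD_{g^{-1}})\pi(a)=\pi(a)$. Since $(\Delta^{g^{-1}})^g=\Delta\cap\cD_{g^{-1}}$, the same condition also yields
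\begin{gather}\label{eq_cov}
E(\Delta)\pi(a)\varphi=\pi(a)E(\Delta^{g^{-1}})\varphi,\quad\varphi\in\cD(\pi).
\end{gather}

Let $\xi$ be \textit{compactly supported}, that is, $\xi=E(\Omega)\xi$ for a compact set $\Omega$. Then $\xi\in\cD(\pi)$. Denote by $\cM_\xi$ the closure of $\pi(\cA)\xi$ in the graph topology, by $\cH_\xi$ its norm closure, and by $P_\xi$ the projection onto $\cH_\xi$. The restriction $\pi_\xi$ of $\pi$ to $\cM_\xi$ is a closed cyclic representation.

\mn
\textit{Step 1: $\cM_\xi$ is invariant under $E$.} By the Stone--Weierstrass theorem the functions $f_b$ are dense in $C(\Omega)$, and hence, by regularity, in $L^2(\mu_\xi)$. So each $E(\Delta)\xi$ is a norm limit of vectors $\pi(b)\xi\in E(\Omega)\cH_\pi$. By Lemma \ref{lemma_spec}, $(ii)$ it lies in $\cM_\xi$. Now (\ref{eq_cov}) gives $E(\Delta)\pi(\cA)\xi\subseteq\cM_\xi$, and $E(\Delta)\cM_\xi\subseteq\cM_\xi$ follows by continuity. In particular, $P_\xi$ commutes with $E$.

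\mn
\textit{Step 2: $P_\xi\cD(\pi)=\cM_\xi$.} Let $\varphi\in\cD(\pi)$ and $\eta=P_\xi\varphi$. Then $\mu_\eta\leq\mu_\varphi$, so $\eta\in\cD(\pi)$. Choose increasing compact sets $\Omega_n$ whose union carries $\mu_\eta$. The vector $E(\Omega_n)\eta$ is a norm limit of vectors from $E(\Omega_n)\cM_\xi\subseteq\cM_\xi$. By Lemma \ref{lemma_spec}, $(ii)$ it lies in $\cM_\xi$, and by Lemma \ref{lemma_spec}, $(iii)$ so does $\eta$. The reverse inclusion is clear.

Since $\cD(\pi)$ is a core for $\int f_b\,dE$, it follows that $\cM_\xi$ is a core for the part of this operator in $\cH_\xi$. Hence $\pi_\xi$ satisfies both conditions of Definition \ref{defn_well} with the restriction of $E$ to $\cH_\xi$.

\mn
\textit{Step 3: exhaustion.} By Zorn's lemma there is a maximal family of non-zero compactly supported vectors $\xi_i$ with mutually orthogonal spaces $\cH_{\xi_i}$. The orthogonal complement of these spaces is invariant under $E$. If it were non-zero, regularity would give a compactly supported vector $\xi\neq0$ in it. But then
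$$
\langle\pi(a)\xi,\pi(c)\xi_i\rangle=\langle\xi,\pi(a^*c)\xi_i\rangle=0\quad\mbox{for all}\ a,c\in\cA,
$$
contrary to maximality. So every $\varphi\in\cD(\pi)$ is the sum of the vectors $\varphi_i=P_{\xi_i}\varphi\in\cM_{\xi_i}$. Since $\mu_\varphi=\sum_i\mu_{\varphi_i}$, Lemma \ref{lemma_spec}, $(i)$ shows that this sum converges in the graph topology. Thus $\pi=\oplus_i\pi_{\xi_i}$. \epf

\noindent\textbf{Remark.} The metrizable case is the decomposition theorem of \cite{ss}, Section 7. The proof in the arXiv version of \cite{ss} identifies a cyclic subrepresentation with a representation induced from $\cB$. This is not always possible, as the trivial representation of $\cA=\dC[G]$, $G\neq\set{e}$, shows. The argument above does not involve induction.

\section*{Appendix}
We show here that, for a metrizable graph topology, nothing is lost by requiring spectral measures to be regular.

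\begin{prop}\label{prop_regular}
A well-behaved representation $\pi$ with metrizable graph topology satisfies Definition \ref{defn_well} with a regular spectral measure $F$.
\end{prop}
\pf Let $E$ be as in Definition \ref{defn_well}. Choose $b_n\in\cB$, $n\geq1$, such that the seminorms $\norm{\pi(b_n)\,\cdot\,}$ generate the graph topology. Given $\eta\neq0$, choose $r_n$ with $\mu_\eta(|f_{b_n}|>r_n)<2^{-n}\norm{\eta}^2$ and put $\Delta=\cap_n\set{|f_{b_n}|\leq r_n}$. Then $E(\Delta)\eta\neq0$, and on $E(\Delta)\cD(\pi)$ the graph topology is the norm topology. As $\pi$ is closed, $E(\Delta)\cH_\pi$ lies in $\cD(\pi)$ and $\pi(\cB)$ acts on it by bounded operators. This applies to a vector $\eta$ in any non-zero closed $E$-invariant subspace. By Zorn's lemma, $\cH_\pi$ is therefore an orthogonal sum of closed $E$-invariant subspaces $\cN_j\subseteq\cD(\pi)$ on which $\pi(\cB)$ acts by bounded operators.

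The commutative $C^*$-algebra generated by $\pi(\cB)$ on $\cN_j$ is represented by a regular spectral measure on its spectrum (\cite{rud}, 12.22). Since $\pi(a^*a)\geq0$, this spectrum embeds continuously into $\cBp$. The direct sum of the resulting measures is a regular spectral measure $F$ on $\cBp$ with $\int f_b\,dF=\int f_b\,dE$ for all $b$. So $F$ satisfies condition $(i)$. By uniqueness in the spectral theorem, $F=E$ on the $\sigma$-algebra $\Sigma$ generated by the functions $f_b$.

To prove $(ii)$, fix $a\in\cA_g$ and put $Y=\set{f_{a^*a}>0}$ and $\nu_\varphi=\langle F(\cdot)\varphi,\varphi\rangle$. On $Y$ we have $f_b\circ\alpha_g=f_{a^*ba}/f_{a^*a}$, so $\alpha_g$ is $\Sigma$-measurable there. For $S\in\Sigma$ and $\varphi\in\cD(\pi)$, equation (\ref{eq_cov}) for $E$ and Lemma \ref{lemma_spec}, $(i)$ give
\begin{gather}\label{eq_push}
\norm{F(S)\pi(a)\varphi}^2=\int_{Y\cap\alpha_g^{-1}(S)}f_{a^*a}\,d\nu_\varphi.
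\end{gather}
Both sides are finite regular Borel measures in $S$. Such a measure is determined on open sets, hence on all Borel sets, by its values on $\Sigma$. Indeed, a compact subset of an open set $O$ is covered by finitely many basic open subsets of $O$, and these belong to $\Sigma$. So (\ref{eq_push}) holds for all Borel sets $S$.

Now let $\Delta$ be a Borel set. By Lemma \ref{lemma_spec}, $(i)$ the domain $\cD(\pi)$ is invariant under $F$. Apply (\ref{eq_push}) to $F(\Delta)\varphi$ with $S=\cBp\setminus\Delta^g$, and to $(I-F(\Delta))\varphi$ with $S=\Delta^g$. The integral vanishes in both cases, and therefore
$$
\pi(a)F(\Delta)\varphi=F(\Delta^g)\pi(a)F(\Delta)\varphi=F(\Delta^g)\pi(a)\varphi.
$$
This is condition $(ii)$ for $F$. \epf

\begin{thebibliography}{MPT}

\bibitem[DS]{ds} P.A. Dowerk and Yu. Savchuk, \textit{Induced $*$-representations and $C^*$-envelopes of some quantum $*$-algebras}, J. Lie Theory \textbf{23} (2013), 229--250.

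\bibitem[DFO]{dfo} Yu.A. Drozd, V.M. Futorny and S.A. Ovsienko, \textit{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, in: Finite-Dimensional Algebras and Related Topics, Kluwer, Dordrecht, 1994, 79--93.

\bibitem[FD]{fd} J.M.G. Fell and R.S. Doran, \textit{Representations of $*$-Algebras, Locally Compact Groups, and Banach $*$-Algebraic Bundles}, Academic Press, Boston, 1988.

\bibitem[H]{hart} J.T. Hartwig, \textit{Locally finite simple weight modules over twisted generalized Weyl algebras}, J. Algebra \textbf{303} (2006), 42--76.

\bibitem[Ma]{mackey} G.W. Mackey, \textit{Unitary representations of group extensions I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem[MPT]{mpt} V. Mazorchuk, M. Ponomarenko and L. Turowska, \textit{Some associative algebras related to $U(\mathfrak g)$ and twisted generalized Weyl algebras}, Math. Scand. \textbf{92} (2003), 5--30.

\bibitem[Me]{meyer} R. Meyer, \textit{Representations of $*$-algebras by unbounded operators: $C^*$-hulls, local--global principle, and induction}, Doc. Math. \textbf{22} (2017), 1375--1466.

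\bibitem[Ri]{rief} M.A. Rieffel, \textit{Induced representations of $C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

\bibitem[Ru]{rud} W. Rudin, \textit{Functional Analysis}, McGraw-Hill, New York, 1973.

\bibitem[SS]{ss} Yu. Savchuk and K. Schm\"udgen, \textit{Unbounded induced representations of $*$-algebras}, Algebr. Represent. Theory \textbf{16} (2013), 309--376; arXiv:0806.2428. Numbering refers to the arXiv version.

\bibitem[S]{s1} K. Schm\"udgen, \textit{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, Basel, 1990.

\end{thebibliography}

\end{document}
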